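\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\sL}{\mathscr L}
\newcommand{\Cut}{\operatorname{Cut}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\tr}{\operatorname{tr}}

\title[A short proof of the parabolic Harnack inequality]
{A short proof of the Harnack inequality for nondivergence
parabolic operators on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Harnack and weak Harnack inequalities of Kim,
Kim and Lee, with the same hypotheses and conclusions. We touch the logarithm
of a supersolution from below by the functions $\ell-d(x,y)^2/(2(t-s))$ and
integrate over all three parameters $y,s,\ell$. One application of the area
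formula then compares two superlevel sets directly. This single inequality
replaces the Aleksandrov--Bakelman--Pucci estimate, the barrier construction
and the Calder\'on--Zygmund decomposition.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a smooth complete Riemannian manifold of dimension $n$, and write
$d_y=d(\cdot,y)$. Let $A_{x,t}$ be a measurable field of symmetric
endomorphisms of $T_xM$ with eigenvalues in $[\lambda,\Lambda]$, where
$\lambda>0$. Put
\[
Lu=\tr(A_{x,t}\circ D^2u),\qquad \sL u=Lu-u_t .
\]
We assume that, for some $a_L>0$, all $y\in M$ and all times,
\begin{equation}\label{H}
\Delta d_y\le\frac{n-1}{d_y},\qquad Ld_y\le\frac{a_L}{d_y}
\qquad\text{outside }\Cut(y)\cup\{y\}.
\end{equation}
A constant is \emph{uniform} if it depends only on $n,\lambda,\Lambda,a_L$.
The letter $C$ denotes uniform constants. We write $|E|$ for volume, and
\[
K_r(x,t)=B_r(x)\times(t-r^2,t],\qquad
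\|w\|_{p,E}=\Big(\frac1{|E|}\int_E|w|^p\Big)^{1/p}.
\]

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{KKL}}]\label{main}
Assume \eqref{H}. There are uniform constants $p\in(0,1)$ and $C$ with the
following property. Let $x_0\in M$, $R>0$,
\[
\Omega=K_{2R}(x_0,4R^2),\qquad K^-=K_R(x_0,2R^2),\qquad K^+=K_R(x_0,4R^2),
\]
and let $u\ge0$ be smooth in $\Omega$.
\begin{enumerate}
\item[(a)] If $\sL u\le f$ in $\Omega$, then
$\|u\|_{p,K^-}\le C\big(\inf_{K^+}u+R^2\|f^+\|_{n+1,\Omega}\big)$.
\item[(b)] $\sup_{K^-}u\le C\big(\inf_{K^+}u+R^2\|\sL u\|_{n+1,\Omega}\big)$.
\end{enumerate}
\end{theorem}

\subsection*{Previous proofs}
The Euclidean theorem is due to Krylov and Safonov \cite{KS}. The Harnack
inequality for the heat equation under nonnegative Ricci curvature is due to
Li and Yau \cite{LY}. Elliptic nondivergence equations on manifolds were
treated by Cabr\'e \cite{Ca}, by Kim \cite{K}, who introduced \eqref{H}, and
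by Wang and Zhang \cite{WZ}. Theorem~\ref{main} is due to Kim, Kim and Lee
\cite{KKL}. Kim and Lee \cite{KL} treated viscosity solutions under a lower
bound on the sectional curvature.

The standard proof has three ingredients: a measure estimate of
Aleksandrov--Bakelman--Pucci type, a barrier that spreads positivity, and a
covering lemma. In \cite{KKL} the barrier has to be smoothed across the cut
locus, and the covering lemma is a time-delayed Calder\'on--Zygmund lemma on
Christ's dyadic cubes. The sliding method of Savin \cite{Sa} and Y.~Wang
\cite{W} also uses all three ingredients. The entropy method presented in
\cite{LMM} gives a new proof of the first and keeps the other two.

The simplest parabolic argument we know of is that of Sen \cite{Se}, which
adapts an elliptic argument of Mooney \cite{Mo}. It proves the weak Harnack
inequality in $\mathbb R^n$, for $f=0$, without a covering lemma. It uses a
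barrier, paraboloid envelopes and their almost everywhere second
differentiability, a lemma excluding corners, and two Jacobian estimates, one
for the envelope and one for $u$. It also covers viscosity supersolutions and
gives a $W^{2,\varepsilon}$ estimate, which we do not address.

\subsection*{What is new}
The contribution of this paper is the proof. It rests on one estimate,
Lemma~\ref{key}, for $v=\lambda\log(1+u)$. On suitable nested cylinders this
estimate has the form
\[
(\beta-\alpha)\,|\{v>\beta\}|\le C\,|\{v>\alpha-C\}|+\text{a term involving }f .
\]
It follows from one application of the area formula to an explicit smooth
map. Since $\beta-\alpha$ can be large, a direct induction shows that the
superlevel sets of $v$ decay exponentially (Section~\ref{s:local}). There is
no separate barrier, no envelope, no approximation, and no dyadic or Vitali
covering lemma. The equation is used in a single pointwise inequality,
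\eqref{three}, and the source term is handled there as well.
Section~\ref{s:end} finishes with two standard arguments, given in full. We
assume only the area formula and textbook Riemannian geometry.

Several ideas are borrowed. Touching by squared distance functions, and the
Jacobian of the resulting map, come from \cite{Ca}. The row operation in the
space-time Jacobian is that of Tso \cite{T} and \cite{KKL}. First contact in
time is used as in \cite{W}, and shrinking domains as in \cite{Mo,Se}. The
logarithm goes back to Moser \cite{Mos}, and our test functions are suggested
by the Harnack inequality of \cite{LY}. Lemma~\ref{cut} is known
\cite[Proposition 2.5]{CMS}; see also \cite{WZ}. The passage from (a) to (b)
is the classical weighted maximum argument; compare \cite{KS,IS}.

\section{Geometric preliminaries}

We recall some textbook facts \cite{Ch}. If $x\in\Cut(y)$, then either two
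minimizing geodesics join $y$ to $x$, or $x$ is conjugate to $y$ along a
minimizing geodesic. The relation $x\in\Cut(y)$ is symmetric. The tangent
vectors that are shorter than the cut distance in their direction form an open
set $\mathcal U\subset TM$. The map $(x,\xi)\mapsto(x,\exp_x\xi)$ is a
diffeomorphism from $\mathcal U$ onto $\{(x,y):x\notin\Cut(y)\}$. On this set
$d^2$ is smooth and $\nabla(d_y^2/2)(x)=-\exp_x^{-1}y$.

Fix $x$. For $\xi\in T_xM$ put $J(\xi)=|\det d(\exp_x)_\xi|$ if
$\xi\in\mathcal U$, and $J(\xi)=0$ otherwise. For a unit vector $e$ we have
$\partial_r\log J(re)=\Delta d_x-(n-1)/r\le0$ up to the cut distance. So $J$
is nonincreasing along rays. Since $J(0)=1$ and
$r^{-n}|B_r(x)|=\int_{|\xi|<1}J(r\xi)\,d\xi$, it follows that
\begin{gather}
|\det d(\exp_x)_\xi|\le1\qquad(\xi\in\mathcal U),\label{jac}\\
|B_r(x)|\ge(r/\sigma)^n|B_\sigma(x)|\qquad(0<r\le\sigma).\label{vol}
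\end{gather}

Set $a=a_L+n\Lambda+4$, so that $2\sqrt a<a$. Outside $\Cut(y)\cup\{y\}$ we
have $L(d_y^2/2)=d_yLd_y+\langle A\nabla d_y,\nabla d_y\rangle$, and at $y$ we
have $L(d_y^2/2)=\tr A$. Hence
\begin{equation}\label{La}
L(d_y^2/2)\le a\qquad\text{outside }\Cut(y).
\end{equation}
The hypotheses are unchanged when the metric tensor and time are multiplied by
the same constant, so we may rescale freely.

\begin{lemma}\label{cut}
If $\psi$ is smooth near $x$ and $\psi+d_y^2/2$ has a local minimum at $x$,
then $x\notin\Cut(y)$.
\end{lemma}

\begin{proof}
A minimizing geodesic $\gamma:[0,1]\to M$ from $y$ to $x$ minimizes
$\frac12\int_0^1|c'|^2+\psi(c(1))$ among curves $c$ that start at $y$ and end
near $x$. The first variation gives $\gamma'(1)=-\nabla\psi(x)$, so $\gamma$
is unique. The second variation
\[
\mathcal I(X,X)=\int_0^1\big(|X'|^2-\langle \mathrm{Rm}(X,\gamma')\gamma',X\rangle\big)
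+D^2\psi(X(1),X(1))
\]
is nonnegative on fields with $X(0)=0$. If $Y$ is a Jacobi field vanishing at
both ends, integration by parts gives
$\mathcal I(Y,X)=\langle Y'(1),X(1)\rangle$. In particular
$\mathcal I(Y,Y)=0$, so $\mathcal I(Y,\cdot)=0$ by the Cauchy--Schwarz
inequality. Thus $Y'(1)=0$ and $Y=0$. So $x$ is not conjugate to $y$ along
$\gamma$.
\end{proof}

\section{The level-set inequality}

Let $D=\overline B\times I$, where $B$ is an open ball and $I$ is a compact
interval. Let $v\ge0$ be smooth on $D$, let $F\ge0$ be measurable, and suppose
that
\begin{equation}\label{eqv}
\sL v+|\nabla v|^2\le F\qquad\text{on }D.
\end{equation}
Level sets of $v$ are understood as subsets of $D$. For $t>s$ put
\[
G(x,t;y,s)=v(x,t)+\frac{d(x,y)^2}{2(t-s)} .
\]

\begin{lemma}\label{key}
Let $r>0$ and $0\le\alpha<\beta$. Let $E\subset\{v>\beta\}$ and
$Q\subset M\times\mathbb R$ be Borel sets such that, for every $(y,s)\in E$,
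\begin{enumerate}
\item[(i)] $B_{r\sqrt{2\beta}}(y)\subset B$ and
$B_{ar}(y)\times(s,s+r^2]\subset Q$;
\item[(ii)] $G(x,t;y,s)\le\alpha$ for some $(x,t)\in D$ with $s<t\le s+r^2$.
\end{enumerate}
Then, with a uniform constant $C_0$,
\[
(\beta-\alpha)\,|E|\le
C_0\Big(|Q\cap\{v>\alpha-2a\}|+r^{2n+2}\int_DF^{n+1}\Big).
\]
\end{lemma}

\begin{proof}
Put $S=Q\cap\{v>\alpha-2a\}$. On $D$ define the smooth function $b$ and the
smooth maps $\Phi_s$ by
\[
b=\tfrac12|\nabla v|^2-v_t,\qquad
\Phi_s(x,t)=\Big(\exp_x\big((t-s)\nabla v\big),\
v+\tfrac12(t-s)|\nabla v|^2\Big).
\]

\emph{Step 1: first contact.}
Fix $(y,s)\in E$ and $\ell\in(\alpha,\beta)$, and write
$G=G(\cdot,\cdot\,;y,s)$. By (ii), the set
\[
Z=\{(x,t)\in D:\ s<t\le s+r^2,\ G(x,t)\le\ell\}
\]
is nonempty. On $Z$ we have $v\le\ell$ and $d(x,y)^2\le2\ell(t-s)$. Since
$v(y,s)>\ell$, it follows that $t-s$ is bounded away from zero on $Z$. So $Z$
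is compact. Also $Z\subset B\times I$, by (i).

Choose $(x,t)\in Z$ with $t$ least, and put $\tau=t-s$. Then $G>\ell$ on
$B\times(s,t)$. By continuity, $G(x,t)=\ell$ is the minimum of $G$ on
$B\times(s,t]$. Lemma~\ref{cut} gives $x\notin\Cut(y)$. Hence $G$ is smooth
near $(x,t)$, and at that point
\[
\nabla G=0,\qquad H:=\tau D^2G\ge0,\qquad -G_t\ge0 .
\]
The first relation says that $\tau\nabla v=\exp_x^{-1}y$. Therefore
\[
d(x,y)=\tau|\nabla v|,\qquad b=-G_t\ge0,\qquad \Phi_s(x,t)=(y,\ell).
\]

\emph{Step 2: the Jacobian at the contact point.}
Write $\Phi_s=(Y,W)$. Since $\mathcal U$ is open, near the contact point we
have the identities
\[
(t-s)\nabla v-\exp_x^{-1}Y=0,\qquad W=G(x,t;Y,s).
\]
The left side of the first is $(t-s)\nabla_xG$ evaluated at $y=Y$.
Differentiating it covariantly in $x$ gives
$H=d(\exp_x^{-1})_y\circ d_xY$. So $|\det d_xY|\le\det H$, by \eqref{jac}.
Differentiating the second identity and using $\nabla_xG=0$ gives
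$dW=-b\,dt+d_yG\circ dY$. The last term is a combination of the rows of $dY$
and does not affect the determinant. Thus
\[
\Jac\Phi_s(x,t)=b\,|\det d_xY|\le b\det H .
\]

\emph{Step 3: the equation.}
By \eqref{La} and \eqref{eqv},
\[
\lambda\tr H\le\tr(AH)\le\tau Lv+a\le\tau\big(F+v_t-|\nabla v|^2\big)+a .
\]
Since $v_t-|\nabla v|^2=-b-\frac12|\nabla v|^2$, this reads
\begin{equation}\label{three}
\lambda\tr H+\tau b+\frac{d(x,y)^2}{2\tau}\le a+\tau F .
\end{equation}
All three terms on the left are nonnegative. There are two cases.
\begin{itemize}
\item If $\tau F\le a$, each term is at most $2a$. So
$\det H\le(2a/\lambda)^n$ and $0\le\tau b\le2a$. Moreover
$d(x,y)\le2\sqrt a\,r<ar$ and $v(x,t)=\ell-d(x,y)^2/(2\tau)>\alpha-2a$, so
$(x,t)\in S$.
\item If $\tau F>a$, each term is at most $2\tau F$. So
$\det H\le(2\tau F/\lambda)^n$ and $b\le2F$.
\end{itemize}
In both cases
\begin{equation}\label{J}
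\Jac\Phi_s(x,t)\le C\,\Psi(x,t,t-s),\qquad
\Psi(x,t,\tau):=\mathbf 1_S\,b\,\mathbf 1_{\{0\le\tau b\le2a\}}+\tau^nF^{n+1}.
\end{equation}

\emph{Step 4: integration.}
For fixed $s$, let $\Gamma_s$ be the measurable set of all $(x,t)\in D$ with
$s<t\le s+r^2$ at which \eqref{J} holds. We have shown that
$\Phi_s(\Gamma_s)\supset E_s\times(\alpha,\beta)$, where
$E_s=\{y:(y,s)\in E\}$. By the area formula,
\[
(\beta-\alpha)|E_s|\le C\int_{\Gamma_s}\Psi(x,t,t-s)\,dx\,dt .
\]
Integrate in $s$. Since $\Psi\ge0$, Tonelli's theorem gives
\[
(\beta-\alpha)|E|\le C\int_D\int_0^{r^2}\Psi(x,t,\tau)\,d\tau\,dx\,dt .
\]
The function $b=b(x,t)$ does not depend on $\tau$. Hence
$\int_0^\infty b\,\mathbf 1_{\{0\le\tau b\le2a\}}\,d\tau\le2a$, however large
$b$ is. So the inner integral is at most $2a\mathbf 1_S+r^{2n+2}F^{n+1}$,
which proves the lemma.
\end{proof}

\section{The local weak Harnack inequality}\label{s:local}

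\begin{proposition}\label{local}
There are uniform constants $N\ge2$, $p\in(0,1)$ and $C$ with the following
property. If $u\ge0$ is smooth and $\sL u\le f$ on
$D=\overline B_{Nr}(o)\times[T-4r^2,T]$, then
\[
\|u\|_{p,K_r(o,T-3r^2)}\le C\Big(\inf_{K_r(o,T)}u+r^2\|f^+\|_{n+1,D}\Big).
\]
\end{proposition}

\begin{proof}
We may take $r=1$ and $T=4$. Let $h$ be a large uniform constant, chosen
below, and set
\[
N=1+a+2\sqrt{2h},\qquad p=\lambda/h,\qquad V=|B_1(o)|.
\]
By \eqref{vol}, $|D|\le4N^nV$. Divide $u$ and $f$ by any number greater than
$\inf_{K_1(o,4)}u+\lambda(4N^n)^{1/(n+1)}\|f^+\|_{n+1,D}$. It then suffices to
prove $\|u\|_{p,K_1(o,1)}\le C$ under the assumptions
\[
u(\bar x,\bar t)\le1\ \text{ for some }(\bar x,\bar t)\in K_1(o,4),\qquad
\int_DF^{n+1}\le V,\quad\text{where }F=\lambda f^+ .
\]
The function $v=\lambda\log(1+u)\ge0$ satisfies \eqref{eqv}, because
\[
\sL v=\frac{\lambda\,\sL u}{1+u}-\frac1\lambda\langle A\nabla v,\nabla v\rangle
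\le F-|\nabla v|^2 .
\]
For $j\ge0$ put
\[
r_j=2^{-j},\qquad Q_j=B_{1+ar_j}(o)\times(0,1+r_j],\qquad
E_j=Q_j\cap\{v>(j+1)h\}.
\]
We prove by induction that
\begin{equation}\label{decay}
|E_j|\le\varepsilon\,r_{j+1}^{\,n+2}\,V,\qquad\text{where }
\varepsilon=\tfrac14(a+2)^{-n}.
\end{equation}

For $(y,s)\in E_0$ we have $1<\bar t-s<4$ and
$G(\bar x,\bar t;y,s)\le\alpha_0:=\lambda+(a+2)^2$. Apply Lemma~\ref{key} to
$E_0$ with $r=2$, $\alpha=\alpha_0$, $\beta=h$ and
$Q=B_{1+3a}(o)\times(0,6]$. Using \eqref{vol}, we get
\begin{equation}\label{base}
(h-\alpha_0)|E_0|\le C_0\big(6(1+3a)^n+4^{n+1}\big)V .
\end{equation}

Now let $j\ge1$, assume \eqref{decay} for $j-1$, and let $(y,s)\in E_j$. Then
$B_{ar_j}(y)\times(s,s+r_j^2]\subset Q_{j-1}$. Since
$B_{a+2}(y)\supset B_1(o)$, inequality \eqref{vol} gives
\[
\big|B_{r_j}(y)\times(s+\tfrac12r_j^2,\,s+r_j^2]\big|
\ge2\varepsilon r_j^{n+2}V>|E_{j-1}| .
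\]
So this subset of $Q_{j-1}$ contains a point $(x,t)$ with $v(x,t)\le jh$. At
that point $G(x,t;y,s)\le jh+1$. Apply Lemma~\ref{key} to $E_j$ with
\[
r=r_j,\qquad\alpha=jh+2a,\qquad\beta=(j+1)h,\qquad Q=Q_{j-1}.
\]
The first inclusion in (i) holds because $r_j\sqrt{j+1}\le1$. We get
\begin{equation}\label{step}
(h-2a)|E_j|\le C_0\big(|E_{j-1}|+r_j^{2n+2}V\big)\le2C_0\,r_j^{n+2}V .
\end{equation}
The final bounds in \eqref{base} and \eqref{step} do not involve $h$ or $N$.
So one sufficiently large uniform $h>\max(\alpha_0,2a)$ gives \eqref{decay}
for all $j$. Note that $p<1$.

The cylinder $K_1(o,1)$ has volume $V$ and lies in every $Q_j$. Since
$u^p\le e^{v/h}$ and $|E_j|\le8^{-j}V$, we conclude that
\[
\|u\|_{p,K_1(o,1)}^p\le e+\sum_{j\ge0}e^{j+2}\,8^{-j}\le C.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:end}

Rescale so that $R=1$. For part (b), take $f=|\sL u|$. Put
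$\phi=\|f^+\|_{n+1,\Omega}$ and $q=(n+2)/p$.

Suppose the cylinder $D$ of Proposition~\ref{local} lies in $\Omega$. Then
$r\le1$ and $B_4(o)\supset B_2(x_0)$, so $|D|\ge4^{-n}r^{n+2}|\Omega|$ by
\eqref{vol}. Hence $r^2\|f^+\|_{n+1,D}\le4r^{n/(n+1)}\phi\le4\phi$. Thus there
is a uniform $C_1$ such that every smooth $w\ge0$ with $\sL w\le f$ on such a
cylinder $D$ satisfies
\begin{equation}\label{loc}
\|w\|_{p,K_r(o,T-3r^2)}\le C_1\Big(\inf_{K_r(o,T)}w+\phi\Big).
\end{equation}

\subsection*{Proof of (a)}
Fix a uniform integer $m\ge\max(48,N^2)$ and put $\rho=(3m)^{-1/2}$. Let
$(y,s)\in K^-$ and $(z,t)\in K^+$, and define $r>0$ by $3mr^2=t-s\in(1,3)$.
Then $\rho\le r\le2\rho$ and $Nr\le1$. Following minimizing geodesics through
$x_0$, choose points $z=z_0,z_1,\dots,z_m=y$ in $B_1(x_0)$ with
$d(z_i,z_{i+1})\le2/m\le r/2$. Put
\[
t_i=t-3ir^2,\qquad \mu_i=\inf_{K_{r/2}(z_i,t_i)}u .
\]
For $0\le i<m$, the cylinder $D$ with $(o,T)=(z_{i+1},t_i)$ lies in $\Omega$,
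and $K_{r/2}(z_i,t_i)\subset K_r(z_{i+1},t_i)$. So \eqref{vol} and \eqref{loc}
give
\[
2^{-q}\mu_{i+1}\le\|u\|_{p,K_r(z_{i+1},t_{i+1})}\le C_1(\mu_i+\phi).
\]
Since $\mu_0\le u(z,t)$, after $m$ steps we have
$\|u\|_{p,K_r(y,s)}\le C(u(z,t)+\phi)$. Using \eqref{vol} once more,
\begin{equation}\label{chain}
\|u\|_{p,K_\rho(y,s)}\le C\Big(\inf_{K^+}u+\phi\Big)
\qquad\text{for all }(y,s)\in K^- .
\end{equation}

Let $\{y_k\}$ be a maximal $\rho$-separated subset of $B_1(x_0)$. The balls
$B_{\rho/2}(y_k)$ are disjoint and lie in $B_2(x_0)$, so
$\sum_k|B_\rho(y_k)|\le4^n|B_1(x_0)|$ by \eqref{vol}. The cylinders
$K_\rho(y_k,1+i\rho^2)$, $1\le i\le3m$, cover $K^-$ and have total volume at
most $4^n|K^-|$. Summing the integrals of $u^p$ over them and using
\eqref{chain} proves (a).

\subsection*{Proof of (b)}
Fix $(y,s)\in K^-$ with $u(y,s)>0$, and put $K=K_\rho(y,s)$. On the compact
set $\overline K\subset\Omega$ define
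\[
\delta(x,t)=\rho-\max\{d(x,y),\sqrt{s-t}\}.
\]
Let $\delta^qu$ attain its maximum over $\overline K$ at $(o,T)$, and write
$\delta_*=\delta(o,T)>0$ and $U=u(o,T)$. Fix a uniform $\theta\in(0,1)$ so
small that
\[
2^{1/p}C_1\big((1-\theta)^{-q}-1\big)\le\tfrac12,
\]
and put $r=\theta\delta_*/N$. Since $N\ge2$, the cylinder
$D=\overline B_{Nr}(o)\times[T-4r^2,T]$ lies in $K$, and
$\delta\ge(1-\theta)\delta_*$ on $D$. By maximality,
\[
w:=(1-\theta)^{-q}U-u\ge0\quad\text{on }D .
\]
Also $\sL w=-\sL u\le f$. On $K'=K_r(o,T-3r^2)$ we have $U\le u+w$, hence
$U^p\le u^p+w^p$. Apply \eqref{loc} to $w$, bounding the infimum by
$w(o,T)=((1-\theta)^{-q}-1)U$. This gives
\[
U\le2^{1/p}\big(\|u\|_{p,K'}+\|w\|_{p,K'}\big)
\le2^{1/p}\|u\|_{p,K'}+\tfrac12U+C\phi .
\]
Since $B_{2\rho}(o)\supset B_\rho(y)$, inequality \eqref{vol} gives
$|K'|\ge2^{-n}(r/\rho)^{n+2}|K|$. So
$\|u\|_{p,K'}\le C\delta_*^{-q}\|u\|_{p,K}$. As $\delta_*\le1$, we obtain
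\[
\rho^q\,u(y,s)\le\delta_*^q\,U\le C\big(\|u\|_{p,K}+\phi\big).
\]
Since $\rho$ is uniform, this and \eqref{chain} prove (b). \qed

\end{document}
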